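\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathcal K}
\def\rd{\,\mathrm d}
\def\rRe{\operatorname{Re}}
\def\rIm{\operatorname{Im}}

\title{Uniqueness of the memory kernel in time-fractional\\ diffusion equations by one or two snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The memory kernel of a time-fractional diffusion equation is usually identified from data on a time interval, while data at a fixed time have been known to determine a single fractional order. In this article we prove that one snapshot of the solution, taken at an arbitrary time, determines the whole kernel among all singular completely monotone kernels. It suffices to observe on an arbitrarily small open set where the initial value vanishes. If the initial value and the medium outside this set are unknown, then two snapshots determine the kernel, and one in general does not. For multi-term and distributed-order equations, one snapshot is enough even in that case. The elliptic part need not be symmetric. The proof continues the data analytically in the spectral parameter and reads the kernel from the principal term of the resulting asymptotic expansion.
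\end{abstract}

\noindent{\bf MSC:} 35R30, 35R11, 45K05

\section{Introduction}

Throughout, $\Omega\subset\R^d$ ($d\ge1$) denotes a bounded domain with smooth boundary, and $L$ an operator of the form
\[
Lh=-\operatorname{div}(A(x)\nabla h)+B(x)\cdot\nabla h+c(x)h,\qquad h\in\mathcal D(L):=H^2(\Omega)\cap H_0^1(\Omega),
\]
with real coefficients $A\in C^1(\overline\Omega;\R^{d\times d})$, $B\in C^1(\overline\Omega;\R^d)$ and $c\in C(\overline\Omega)$. The matrix $A$ is symmetric and positive definite on $\overline\Omega$, and nothing further is required of $B$ and $c$. We call $(\Omega,L)$ a \emph{medium}. Let $\K$ be the class of completely monotone functions on $\R_+:=(0,\infty)$ which are integrable and unbounded near $t=0$. By Bernstein's theorem, $k\in\K$ means that
\begin{equation}\label{eq-k}
k(t)=\int_{[0,\infty)}e^{-rt}\rd\rho(r),\qquad\int\frac{\mathrm d\rho(r)}{1+r}<\infty,\qquad\rho([0,\infty))=\infty
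\end{equation}
with a positive measure $\rho$. For $k\in\K$ and $a\in L^2(\Omega)$, we consider
\begin{equation}\label{eq-ibvp}
\left\{\begin{aligned}
&\partial_t\int_0^tk(t-s)\bigl(u(x,s)-a(x)\bigr)\rd s+Lu(x,t)=0&&\text{in }\Omega\times\R_+,\\
&u(\,\cdot\,,0)=a\quad\text{in }\Omega,\qquad u=0&&\text{on }\partial\Omega\times\R_+.
\end{aligned}\right.
\end{equation}

The time operator in \eqref{eq-ibvp} is a general fractional derivative (see Kochubei \cite{K11} and Pr\"uss \cite{P93}). The class $\K$ contains tempered kernels, as well as the kernels
\begin{equation}\label{eq-dist}
k(t)=\int_{(0,1)}\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\rd\mu(\alpha),\qquad\mu\ne0\text{ a finite positive Borel measure on }(0,1).
\end{equation}
These give the single-term, multi-term and distributed-order equations when $\mu$ has one atom, finitely many atoms or a density, respectively.

The kernel cannot be measured directly, and there is a large literature on its determination from data on a \emph{time interval}. For multi-term equations we mention Li and Yamamoto \cite{LY15}, Jin and Kian \cite{JK21}, Liu and Yamamoto \cite{LY22}, and the recent work of Ashurov and Shamuratov \cite{AS26}. In a known medium, the weight of a distributed-order derivative was recovered by Li, Luchko and Yamamoto \cite{LLY17} and by Rundell and Zhang \cite{RZ17}. In an unknown medium, Jin and Kian \cite{JK23} recovered the end points of its support. Janno \cite{J24} determined general kernels from data on an interval preceding the final time.

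In their survey \cite{LLY19}, Li, Liu and Yamamoto raised the problem of using instead the value of the solution at a \emph{fixed time}. For a single order this has been achieved in several forms. Janno and Kinash \cite{JK18} recovered the order and a source from final data. Li, Huang and Yamamoto \cite{LHY20} and Ashurov and Umarov \cite{AU20} recovered the order from one scalar measurement. Very recently, Huo, Jin and Zhou \cite{HJZ26} recovered it from a terminal state when the diffusion coefficient is known only near a boundary patch. As far as we know, there is no fixed-time result for an unknown number of orders, for a distributed order or for a general kernel. The difficulty is that the data are a function of $x$ and the unknown is a function of $t$, so that the data cannot be Laplace transformed in time. We therefore study the following problem.

\begin{prob}[Kernel from snapshots]\label{prob}
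Fix $T>0$ and a nonempty open set $\omega\subset\Omega$. Does the snapshot $u(\,\cdot\,,T)|_\omega$ determine $k$? How many snapshots are needed if the initial value, and possibly the medium outside $\omega$, are unknown?
\end{prob}

We solve Problem \ref{prob} in the whole class $\K$, both for $\omega=\Omega$ and for an arbitrary $\omega$ on which the initial value vanishes. One snapshot suffices if the initial value and the medium are known. Otherwise two snapshots suffice, and examples show that one does not. For the kernels \eqref{eq-dist}, a single local snapshot determines $\mu$ although the initial value and the medium outside $\omega$ are unknown.

Our approach has a parallel in the work of Liu and Yamamoto \cite{LY22}. They showed that the orders can be read from the principal part of the Laplace transform of the solution as $p\to+\infty$, to which an unknown initial value contributes only a multiplier. We follow them in viewing the initial value in this way, and in treating a non-symmetric $L$ through the completeness of its generalized eigenfunctions. In \cite{LY22}, large values of $p$ are reached by observing near $t=0$. Here we reach them through the spectral parameter. Put $\phi(p):=p\widehat k(p)$. Then $u(\,\cdot\,,T)=E(-L,T)a$ with an entire function $E(\,\cdot\,,T)$, and for large $z>0$ the Laplace transform of $E(z,\,\cdot\,)$ has a pole at the large value $p=q(z):=\phi^{-1}(z)$. We show that a local snapshot determines, up to a bounded error, the contribution
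\[
H(z)\,\frac{zq'(z)}{q(z)}\,e^{Tq(z)}
\]
of this pole, in which the initial value and the medium appear only through the multiplier $H$. To this end we generate moments by applying powers of $L$ inside $\omega$. This device is borrowed from the fractional Calder\'on problem and the entanglement principle \cite{FGKU,FL}. The asymptotics of final data for large eigenvalues were already used in \cite{JK18}.

Section \ref{sec-pre} collects the necessary facts on $L$, $\phi$ and $E$. The main results are stated in Section \ref{sec-main}, together with examples on their sharpness, and proved in Section \ref{sec-proof}. Section \ref{sec-rem} closes the article with some remaining questions.

\section{Preliminaries}\label{sec-pre}

The letters $C,\varepsilon$ stand for generic positive constants, and $\widehat h$ for the Laplace transform of $h$. We set
\[
S(\theta,R):=\{z\in\C\mid|z|>R,\ |\arg z|<\theta\},\qquad S_R:=S(3\pi/4,R),\qquad\gamma_R:=\partial S_R,
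\]
where $\gamma_R$ runs from the lower to the upper half-plane.

We use three classical facts on $L$. First, $L$ has a compact resolvent and its numerical range lies inside a parabola around the positive axis. Hence its distinct eigenvalues $\lambda_n$ satisfy $|\lambda_n|\to\infty$ and $\arg\lambda_n\to0$, and there is $R_0\ge1$ such that
\begin{equation}\label{eq-res}
\|(L+z)^{-1}\|_{L^2\to L^2}\le C|z|^{-1},\qquad z\in S(5\pi/6,R_0).
\end{equation}
Second, the generalized eigenfunctions of $L^*$ span a dense subspace of $L^2(\Omega)$ (Agmon \cite{A65}). In terms of the Riesz projections $P_n$ of $L$, this means that
\begin{equation}\label{eq-complete}
P_nh=0\ \text{ for all }n\quad\Longrightarrow\quad h=0.
\end{equation}
Third, no eigenfunction of $L$ vanishes in a nonempty open set (H\"ormander \cite[Section 17.2]{H85}).

\begin{lem}\label{lem-ucp}
Let $h\in L^2(\Omega)$ and let $\omega\subset\Omega$ be nonempty and open. If $(L+z)^{-1}h=0$ in $\omega$ for all large $z>0$, then $h=0$.
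\end{lem}

\begin{proof}
By analyticity the assumption holds whenever $-z$ is not an eigenvalue. Integrating around $-\lambda_n$, we get $(L-\lambda_n)^mP_nh=0$ in $\omega$ for all $m\ge0$. If $P_nh\ne0$, then the last nonzero function in this sequence is an eigenfunction vanishing in $\omega$, which is impossible. Now apply \eqref{eq-complete}.
\end{proof}

Next, let $k\in\K$. By \eqref{eq-k}, its \emph{symbol}
\[
\phi(p):=p\widehat k(p)=\int\frac p{p+r}\rd\rho(r)
\]
is holomorphic in $\C\setminus(-\infty,0]$. On the positive axis it is concave, and
\begin{equation}\label{eq-phi1}
0<\phi'(p)\le\frac{\phi(p)}p,\qquad\lim_{p\to+\infty}\phi(p)=\infty,\qquad\lim_{p\to+\infty}\frac{\phi(p)}p=0.
\end{equation}
For $p\in\overline{S_1}$ and $r\ge0$, the quantities $|p+r|$ and $|p|+r$ are comparable, and the argument of $p/(p+r)$ lies between $0$ and $\arg p$. Therefore
\begin{equation}\label{eq-phi2}
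|\arg\phi(p)|\le|\arg p|,\qquad\varepsilon\phi(|p|)\le|\phi(p)|\le C\phi(|p|),\qquad|\phi'(p)|\le C\frac{|\phi(p)|}{|p|}\qquad\text{on }\overline{S_1}.
\end{equation}
Put $I(p):=\int r|p+r|^{-2}\rd\rho(r)$. The identity $p/(p+r)=(|p|^2+rp)/|p+r|^2$ gives
\begin{equation}\label{eq-phi3}
\rIm\phi(p)=I(p)\rIm p,\qquad\rRe\phi(p)\ge I(p)\rRe p,\qquad\frac\varepsilon{|p|^2}\le I(p)\le C\frac{\phi(|p|)}{|p|}\qquad\text{on }\overline{S_1},
\end{equation}
and the identity $p/(p+r)=1-r/(p+r)$ gives
\begin{equation}\label{eq-phi4}
\rRe\phi(p)\ge\phi(\rRe p),\qquad\rRe p>0.
\end{equation}

As usual, the solution of \eqref{eq-ibvp} is understood as the exponentially bounded function $u\in C([0,\infty);L^2(\Omega))$ such that
\begin{equation}\label{eq-lap}
\widehat u(\,\cdot\,,p)=\frac{\phi(p)}p(L+\phi(p))^{-1}a\qquad\text{for large }p>0.
\end{equation}
By \eqref{eq-res} and \eqref{eq-phi2}, the right-hand side is holomorphic and $O(|p|^{-1})$ in $\overline{S_R}$ for large $R$. The inversion theorem for sectors (e.g.\ \cite[Section 2.6]{ABHN}) then shows that $u$ exists, is unique and is given by
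\begin{equation}\label{eq-u}
u(\,\cdot\,,t)=\frac1{2\pi i}\int_{\gamma_R}e^{pt}\frac{\phi(p)}p(L+\phi(p))^{-1}a\rd p,\qquad t>0.
\end{equation}
Its scalar counterpart is
\begin{equation}\label{eq-E}
E(z,t):=\frac1{2\pi i}\int_{\gamma_R}e^{pt}\frac{\phi(p)}{p(\phi(p)-z)}\rd p,\qquad z\in\C,\ t>0,
\end{equation}
where $R$ is so large that $|\phi|\ge2|z|+1$ on $\overline{S_R}$. This function does not depend on such $R$ and is entire in $z$. For $\phi(p)=p^\alpha$ it is the Mittag-Leffler function $E_{\alpha,1}(zt^\alpha)$. On the finite-dimensional space $P_nL^2(\Omega)$, the functional calculus for matrices yields
\begin{equation}\label{eq-proj}
P_nu(\,\cdot\,,t)=E(-L,t)P_na.
\end{equation}

For large $z>0$, we define
\[
q(z):=\phi^{-1}(z),\qquad w(z):=\frac{zq'(z)}{q(z)},\qquad W(z,t):=w(z)e^{tq(z)}.
\]
It follows from \eqref{eq-phi1} that
\begin{equation}\label{eq-q}
w(z)\ge1,\qquad\lim_{z\to+\infty}\frac{q(z)}z=\infty.
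\end{equation}
The function $W$ is the principal term of $E$ in the following sense.

\begin{lem}\label{lem-principal}
For each $T>0$ we have $E(z,T)=W(z,T)+O(1)$ as $z\to+\infty$.
\end{lem}

\begin{proof}
By \eqref{eq-phi3}, $\phi$ is not real off the real axis. Hence for large $z>0$ the only pole of the integrand of \eqref{eq-E} in $\overline{S_1}$ is $p=q(z)$, and its residue is $W(z,T)$. We move the contour to $\gamma_1$. On the arc of $\gamma_1$ we have $|\phi(p)-z|\ge1$ for large $z$, and on the rays $|\phi(p)-z|\ge|\rIm\phi(p)|\ge\varepsilon/|p|$. Since $e^{pT}$ decays exponentially on the rays, the integral over $\gamma_1$ is bounded uniformly in $z$.
\end{proof}

Finally, we recall a consequence of the Phragm\'en--Lindel\"of principle.

\begin{lem}\label{lem-PL}
Let $F$ be bounded and holomorphic in $S(\theta,R)$, where $0<\theta<\pi$. Suppose that $F(z)=O(\exp(-\varepsilon|z|^\nu))$ along a ray $\arg z=\vartheta$, where $|\vartheta|<\theta$ and $\nu>\pi/(2\theta)$. Then $F\equiv0$. In particular, this applies to $S_R$ with $\nu=1$.
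\end{lem}

\begin{proof}
In the variable $\zeta=z^{\pi/(2\theta)}$, the function $F$ is bounded in a half-plane $\rRe\zeta\ge b$. It decays faster than any exponential along a ray which cuts this half-plane into two angles of opening less than $\pi$. For any $M>0$, the Phragm\'en--Lindel\"of principle shows that $e^{M(\zeta-b)}F$ is bounded in both angles. It is then bounded in the half-plane by its supremum on $\rRe\zeta=b$, which is independent of $M$. Let $M\to\infty$.
\end{proof}

\section{Main Results and Examples}\label{sec-main}

For $j=1,2$, let $u_j$ solve \eqref{eq-ibvp} in a medium $(\Omega_j,L_j)$ with a kernel $k_j\in\K$ and an initial value $a_j\in L^2(\Omega_j)$. The corresponding objects are denoted by $\phi_j,E_j,q_j,w_j,W_j$. Let $\omega\subset\Omega_1\cap\Omega_2$ be nonempty and open. We work in one of two settings.
\begin{itemize}
\item[(I)] \emph{Global observation.} We have $\omega=\Omega_1=\Omega_2$ and $L_1=L_2$, and $a_1$ is not a finite linear combination of generalized eigenfunctions.
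\item[(II)] \emph{Local observation.} The coefficients of $L_1$ and $L_2$ agree in $\omega$, we have $a_1=a_2=0$ in $\omega$, and $a_1\not\equiv0$.
\end{itemize}
Setting (II) describes a tracer which is released somewhere and later observed elsewhere. We begin with a known medium and a known initial value.

\begin{thm}\label{thm-one}
Assume {\rm(I)} or {\rm(II)}, and let $(\Omega_1,L_1,a_1)=(\Omega_2,L_2,a_2)$. If
\begin{equation}\label{eq-data}
u_1(\,\cdot\,,T)=u_2(\,\cdot\,,T)\quad\text{in }\omega
\end{equation}
for some $T>0$, then $k_1=k_2$ in $\R_+$.
\end{thm}

Neither condition on the initial value can be dropped.

\begin{ex}\label{ex-cond}
(a) Let $a$ be a finite linear combination of generalized eigenfunctions. By \eqref{eq-u}, $u(\,\cdot\,,T)$ lies in a space of finite real dimension $N$ which does not depend on $k$. Take $\mu=\sum_{l=1}^{N+1}\kappa_l\delta_{\alpha_l}$ in \eqref{eq-dist} with fixed distinct orders $\alpha_l$. The map $\R_+^{N+1}\ni\kappa\mapsto u(\,\cdot\,,T)$ is continuous, so by the invariance of domain it is not injective. Thus for $\omega=\Omega$ the condition in (I) is necessary and sufficient for uniqueness in $\K$.

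(b) Let $L=-\Delta$, $\phi_1(p)=p^\alpha$, $\phi_2(p)=2p^\alpha$ and $0\ne v\in C_0^\infty(\Omega\setminus\overline\omega)$. The function $E_{\alpha,1}(-x)$ is strictly decreasing for $x\ge0$ and asymptotic to $1/(\Gamma(1-\alpha)x)$ (see \cite{GKMR}). Hence $(E_2-E_1)(-\lambda_n,T)\ge\varepsilon/\lambda_n$, and there is a common initial value $a\in L^2(\Omega)$ with $(u_2-u_1)(\,\cdot\,,T)=v$. Then \eqref{eq-data} holds with $k_1\ne k_2$. Thus for local observation one cannot simply omit the assumption $a=0$ in $\omega$.
\end{ex}

Next we allow the initial values, and in (II) also the media, to differ.

\begin{thm}\label{thm-two}
Assume {\rm(I)} or {\rm(II)}. If \eqref{eq-data} holds for two distinct times $T=T_1,T_2>0$, then $k_1=k_2$ in $\R_+$.
\end{thm}

The number of snapshots in Theorem \ref{thm-two} is optimal in both settings, even for $L_1=L_2=L=-\Delta$.

\begin{ex}\label{ex-two}
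(a) Let $\phi_j(p)=p^{\alpha_j}$ with $\alpha_1\ne\alpha_2$. Since both $E_j(-\lambda_n,T)$ are comparable to $1/\lambda_n$, for any $a_1\in L^2(\Omega)$ the function $a_2:=E_2(-L,T)^{-1}E_1(-L,T)a_1$ belongs to $L^2(\Omega)$. It gives \eqref{eq-data} with $\omega=\Omega$.

(b) Consider the kernels
\[
k_1(t)=\frac1{\sqrt{\pi t}},\qquad k_2(t)=1+\frac1{2\sqrt\pi}\int_t^\infty e^{-s}s^{-3/2}\rd s
\]
in $\K$, whose symbols are $\phi_1(p)=\sqrt p$ and $\phi_2(p)=\sqrt{p+1}$. Take $0\ne v\in C_0^\infty(\Omega\setminus\overline\omega)$ and set
\[
a_1:=e^{-T}L^2v,\qquad a_2:=L^2v-v.
\]
Then (II) holds. Since $(L+z)^{-1}L^2v=z^2(L+z)^{-1}v$ in $\omega$, we obtain from \eqref{eq-lap}
\[
\widehat u_1(\,\cdot\,,p)=e^{-T}\sqrt p\,(L+\sqrt p)^{-1}v,\qquad\widehat u_2(\,\cdot\,,p)=\sqrt{p+1}\,(L+\sqrt{p+1})^{-1}v\qquad\text{in }\omega.
\]
Hence $u_2=e^{T-t}u_1$ in $\omega\times\R_+$, and \eqref{eq-data} holds with $k_1\ne k_2$.
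\end{ex}

The phenomenon in Example \ref{ex-two}(b) cannot occur for multi-term or distributed-order equations.

\begin{thm}\label{thm-dist}
Assume {\rm(II)}, and let $k_1,k_2$ be given by \eqref{eq-dist} with measures $\mu_1,\mu_2$. If \eqref{eq-data} holds for some $T>0$, then $\mu_1=\mu_2$.
\end{thm}

In particular, one local snapshot determines the number of terms, the orders and the coefficients of a multi-term equation. The same data also determine the initial value once the medium is known.

\begin{coro}\label{coro}
Assume {\rm(II)} and the hypotheses of Theorem $\ref{thm-two}$ or Theorem $\ref{thm-dist}$. Then $u_1=u_2$ in $\omega\times\R_+$. If moreover $(\Omega_1,L_1)=(\Omega_2,L_2)$, then $a_1=a_2$.
\end{coro}

\begin{rem}
(a) The observation times need not be small or large, and the initial values need no sign or smoothness. Some knowledge of $L$ is unavoidable, because $(k,L)$ and $(\kappa k,\kappa L)$ produce the same solution for every $\kappa>0$.

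(b) In Theorem \ref{thm-dist}, suppose only that $u_1(\,\cdot\,,T_1)=u_2(\,\cdot\,,T_2)$ in $\omega$. Rescaling time, we obtain $T_1^{-\alpha}\rd\mu_1=T_2^{-\alpha}\rd\mu_2$. Hence the set of orders is determined even if the observation time is unknown.

(c) If $a=0$ and a stationary source $f(x)$ is put on the right-hand side of \eqref{eq-ibvp}, then $\widehat u=p^{-1}(L+\phi)^{-1}f$. Thus $f-Lu$ solves \eqref{eq-ibvp} with the initial value $f$. Therefore Theorem \ref{thm-one}, and Theorems \ref{thm-two} and \ref{thm-dist} in the setting (II), hold with sources in place of initial values.
\end{rem}

\section{Proofs of Main Results}\label{sec-proof}

The first lemma allows us to pass from the spectrum of $-L$ to the positive axis, where Lemma \ref{lem-principal} is available.

\begin{lem}\label{lem-key}
Let $k\in\K$ and $T>0$. Let $H$ be holomorphic in $S(5\pi/6,R_0)$ with $|H(z)|\le C|z|^{-2}$. Fix $R_1\ge1$ such that $\phi(\overline{S_{R_1}})\subset\overline{S_{2R_0}}$, and define
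\begin{equation}\label{eq-g}
g(\sigma):=\frac1{2\pi i}\int_{\gamma_{R_1}}e^{pT-\sigma\phi(p)}\frac{\phi(p)}pH(\phi(p))\rd p.
\end{equation}
Then the following hold.
\begin{itemize}
\item[\rm(a)] The function $g$ is entire, and $g(\sigma)=O(e^{-M\sigma})$ as $\sigma\to+\infty$ for every $M>0$.
\item[\rm(b)] For each $z\in\C$ and all sufficiently large $R$,
\[
G(z):=\int_0^\infty e^{z\sigma}g(\sigma)\rd\sigma=\frac1{2\pi i}\int_{\gamma_R}e^{pT}\frac{\phi(p)H(\phi(p))}{p(\phi(p)-z)}\rd p.
\]
\item[\rm(c)] The difference $G(z)-H(z)E(z,T)$ is bounded on $\overline{S_{2R_0}}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\phi(p)=o(|p|)$, the integral \eqref{eq-g} converges locally uniformly in $\sigma\in\C$, and so $g$ is entire. Let $\sigma\ge0$ and $\Psi_\sigma(p):=e^{-\sigma\phi(p)}\phi(p)H(\phi(p))/p$. Cauchy's estimate gives $|H'(z)|\le C|z|^{-3}$ on $\overline{S_{2R_0}}$. Together with \eqref{eq-phi2}, this yields
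\begin{equation}\label{eq-Psi}
|\Psi_\sigma'(p)|\le C(1+\sigma)|p|^{-2}e^{-\sigma\rRe\phi(p)},\qquad p\in\overline{S_{R_1}}.
\end{equation}
Fix $s>R_1$. By \eqref{eq-phi3} we have $I(p)\to0$ as $|p|\to\infty$, and hence
\[
\rRe(pT-\sigma\phi(p))\le(T-\sigma I(p))\rRe p\le Ts
\]
for all large $p\in\overline{S_{R_1}}$ with $\rRe p\le s$. Thus we can integrate by parts in \eqref{eq-g} and then move the contour to the line $\rRe p=s$:
\begin{equation}\label{eq-line}
g(\sigma)=-\frac1{2\pi iT}\int_{\rRe p=s}e^{pT}\Psi_\sigma'(p)\rd p.
\end{equation}
Now \eqref{eq-Psi} and \eqref{eq-phi4} give $|g(\sigma)|\le C_s(1+\sigma)e^{-\sigma\phi(s)}$, and $\phi(s)$ can be made arbitrarily large.

(b) Take $R\ge R_1$ such that $|\phi|\ge2|z|+1$ on $\overline{S_R}$, and take $s>R$. By \eqref{eq-Psi} and \eqref{eq-phi4}, Fubini's theorem applies to \eqref{eq-line} and gives
\[
G(z)=-\frac1{2\pi iT}\int_{\rRe p=s}e^{pT}\,\partial_p\!\left[\frac{\phi(p)H(\phi(p))}{p(\phi(p)-z)}\right]\mathrm dp.
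\]
The derivative is $O(|p|^{-2})$ on $\overline{S_R}$. We move the contour back to $\gamma_R$ and integrate by parts.

(c) For $z\in\overline{S_{2R_0}}$, it follows from (b) and \eqref{eq-E} that
\[
G(z)-H(z)E(z,T)=\frac1{2\pi i}\int_{\gamma_R}e^{pT}\frac{\phi(p)}p\,\frac{H(\phi(p))-H(z)}{\phi(p)-z}\rd p.
\]
The difference quotient has only removable singularities, so we may replace $R$ by $R_1$, which is independent of $z$. Since $H$ is bounded and holomorphic within a fixed distance of $\overline{S_{2R_0}}$, it is Lipschitz continuous on this set. Hence the quotient is bounded uniformly in $p$ and $z$.
\end{proof}

For global observation we use the following consequence.

\begin{lem}\label{lem-global}
Let $F(z)$ be a polynomial in finitely many functions $E_j(z,T_l)$. If $F(-L)P_na=0$ for all $n$, where $a$ is not a finite linear combination of generalized eigenfunctions, then $F\equiv0$.
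\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of functions on $\rRe\lambda>0$ of the form $\lambda^N\widehat g(\lambda)$, where $N\ge0$ is an integer and $g$ is entire with at most polynomial growth on $\R_+$. Such functions $g$ include $1$ and are closed under the convolution $*$ over $(0,\sigma)$. Since $\lambda^N\widehat g=\lambda^{N+1}\widehat{1*g}$, the set $\mathcal B$ is an algebra, and it contains the polynomials. Inserting
\[
\frac1{\phi-z}=\frac1\phi+\frac z{\phi^2}+\frac{z^2}{\phi^2(\phi-z)}
\]
into \eqref{eq-E} and applying Lemma \ref{lem-key} with $H(z)=z^{-2}$, we find $E(z,T)=c_0+c_1z+z^2G(z)$ with constants $c_0,c_1$. Hence $E(-\lambda,T)\in\mathcal B$, and consequently $F(-\lambda)=\lambda^N\widehat g(\lambda)\in\mathcal B$.

Suppose that $g\not\equiv0$, and let $m$ be its order of vanishing at $0$. By Watson's lemma,
\[
F(-\lambda)=g^{(m)}(0)\lambda^{N-m-1}(1+o(1))\qquad\text{as }|\lambda|\to\infty,\ |\arg\lambda|\le\pi/4.
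\]
Hence $F(-\lambda_n)\ne0$ for large $n$. As $F(-L)-F(-\lambda_n)$ is nilpotent on $P_nL^2(\Omega)$, the operator $F(-L)$ is invertible there, and so $P_na=0$ for large $n$. By \eqref{eq-complete}, this contradicts the assumption on $a$.
\end{proof}

For local observation, we take $R_0$ such that \eqref{eq-res} holds for both media. Given $\psi\in C_0^\infty(\omega)$, we introduce the multipliers
\[
H_j(z):=\int_\omega\psi\,(L_j+z)^{-1}a_j\rd x,\qquad j=1,2.
\]
They are meromorphic in $\C$. By Lemma \ref{lem-ucp}, in the setting (II) we can choose $\psi$ such that $H_1\not\equiv0$.

\begin{lem}\label{lem-local}
Assume {\rm(II)} and \eqref{eq-data}. Then for every $\psi\in C_0^\infty(\omega)$, the functions $H_1$, $H_2$ and
\begin{equation}\label{eq-main}
H_1(z)E_1(z,T)-H_2(z)E_2(z,T)
\end{equation}
are bounded on $\overline{S_{2R_0}}$.
\end{lem}

\begin{proof}
Since $a_j=0$ in $\omega$, we have $zH_j(z)=-\int_\omega(L_j^*\psi)(L_j+z)^{-1}a_j\rd x$. By \eqref{eq-res}, $H_j$ satisfies the assumption of Lemma \ref{lem-key}. Let $g_j,G_j$ be the functions associated there with $k_j,H_j$. For $m\ge0$, set
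\[
U_{j,m}:=\frac1{2\pi i}\int_{\gamma_R}e^{pT}\frac{\phi_j(p)^{m+1}}p(L_j+\phi_j(p))^{-1}a_j\rd p.
\]
These integrals converge in $\mathcal D(L_j)$. We have $U_{j,0}=u_j(\,\cdot\,,T)$, and $L_jU_{j,m}+U_{j,m+1}$ is a constant multiple of $a_j$. Thus $U_{j,m+1}=-L_jU_{j,m}$ in $\omega$. Since $L_1$ and $L_2$ are the same differential operator in $\omega$, \eqref{eq-data} implies by induction that $U_{1,m}=U_{2,m}$ in $\omega$ for all $m$. On the other hand,
\[
g_j^{(m)}(0)=(-1)^m\int_\omega\psi\,U_{j,m}\rd x.
\]
Hence the entire functions $g_1,g_2$ coincide, and so do $G_1,G_2$. The assertion follows from Lemma \ref{lem-key}(c).
\end{proof}

The last lemma says that the inverses of two distinct symbols cannot be exponentially close.

\begin{lem}\label{lem-close}
Let $F\not\equiv0$ be bounded and holomorphic in some $S_R$. If
\[
|F(z)|\min\{1,|q_1(z)-q_2(z)|\}\le Ce^{-\varepsilon q_1(z)}\qquad\text{for large }z>0,
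\]
then $k_1=k_2$.
\end{lem}

\begin{proof}
For large $p>0$, put $z=\phi_1(p)$. Then $p=q_1(z)$ and
\begin{equation}\label{eq-diff}
|\phi_1(p)-\phi_2(p)|=|\phi_2(q_2(z))-\phi_2(q_1(z))|\le C|q_1(z)-q_2(z)|,
\end{equation}
because $\phi_2'$ is bounded on $[1,\infty)$. The left-hand side is also at most $Cp$. Hence the function
\[
F(\phi_1(p))\,\frac{\phi_1(p)-\phi_2(p)}p
\]
is $O(e^{-\varepsilon p})$ as $p\to+\infty$. By \eqref{eq-phi2}, it is bounded and holomorphic in $S_{R'}$ for large $R'$, so it vanishes by Lemma \ref{lem-PL}. Since $F\circ\phi_1\not\equiv0$, we obtain $\phi_1=\phi_2$, that is, $k_1=k_2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-one}$]
Set $D(z):=E_1(z,T)-E_2(z,T)$.

{\bf Step 1 } We show that
\begin{equation}\label{eq-D}
|D(z)|\le Ce^{Cz}\qquad\text{for large }z>0.
\end{equation}
In the setting (I), we even have $D\equiv0$ by \eqref{eq-proj} and Lemma \ref{lem-global}. In the setting (II), we have $H_1=H_2=:H$, and we choose $\psi$ such that $H\not\equiv0$ and $|H|\le1$ on $\overline{S_{2R_0}}$. By Lemma \ref{lem-local}, $HD$ is bounded on this set. Fix $z_0>2R_0+1$ with $H(z_0)\ne0$. For $z>z_0$, the closed disc with center $z$ and radius $r:=z-z_0+1$ lies in $S_{2R_0}$. Let $\langle\,\cdot\,\rangle$ denote the mean over its boundary. The function $\log|H|$ is subharmonic and nonpositive, and the Poisson kernel of the disc at $z_0$ is at least $1/(2r)$ with respect to this mean. Hence $\log|H(z_0)|\le\langle\log|H|\rangle/(2r)$. Therefore
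\[
\log|D(z)|\le\langle\log|D|\rangle\le C-\langle\log|H|\rangle\le C-2r\log|H(z_0)|,
\]
which is \eqref{eq-D}.

{\bf Step 2 } By \eqref{eq-D} and Lemma \ref{lem-principal},
\[
\frac{\mathrm d}{\mathrm dz}\int_{q_2(z)}^{q_1(z)}\frac{e^{Ts}}s\rd s=\frac{W_1(z,T)-W_2(z,T)}z=O(e^{Cz}).
\]
Thus the integral itself is $O(e^{Cz})$. Keeping only its part within distance $1$ of $q_1(z)$, we obtain
\[
\min\{1,|q_1(z)-q_2(z)|\}\,\frac{e^{T(q_1(z)-1)}}{q_1(z)+1}\le Ce^{Cz}.
\]
Since $z=o(q_1(z))$ by \eqref{eq-q}, the minimum is $O(e^{-Tq_1(z)/2})$. Lemma \ref{lem-close} with $F=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-two}$]
We may assume $\tau:=T_2-T_1>0$. Note that $W_j(z,T_2)=e^{\tau q_j(z)}W_j(z,T_1)$.

{\bf Case (I) } Write $L:=L_1=L_2$. By \eqref{eq-proj}, $E_1(-L,T_l)P_na_1=E_2(-L,T_l)P_na_2$ for $l=1,2$. Eliminating $P_na_2$, we see that
\[
F(z):=E_1(z,T_2)E_2(z,T_1)-E_1(z,T_1)E_2(z,T_2)
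\]
satisfies $F(-L)P_na_1=0$ for all $n$. Hence $F\equiv0$ by Lemma \ref{lem-global}. On the other hand, Lemma \ref{lem-principal} and $w_j\ge1$ give
\[
\frac{E_j(z,T_2)}{E_j(z,T_1)}=e^{\tau q_j(z)}\bigl(1+O(e^{-T_1q_j(z)})\bigr)\qquad\text{as }z\to+\infty.
\]
The left-hand side is independent of $j$, so $|q_1-q_2|\le C(e^{-T_1q_1}+e^{-T_1q_2})$. In particular $q_1-q_2$ is bounded, and hence $q_1-q_2=O(e^{-T_1q_1})$. We conclude by Lemma \ref{lem-close}.

{\bf Case (II) } Choose $\psi$ with $H_1\not\equiv0$. By Lemmas \ref{lem-local} and \ref{lem-principal},
\begin{equation}\label{eq-HW}
H_1(z)W_1(z,T)-H_2(z)W_2(z,T)=O(1)\qquad\text{as }z\to+\infty
\end{equation}
for $T=T_1,T_2$. We multiply the relation for $T_2$ by $e^{-\tau q_2(z)}$ and subtract the relation for $T_1$. This eliminates $H_2$ and leaves
\[
H_1(z)\,w_1(z)\,e^{T_1q_1(z)}\bigl(e^{\tau(q_1(z)-q_2(z))}-1\bigr)=O(1).
\]
Since $w_1\ge1$ and $|e^{\tau x}-1|\ge\varepsilon\min\{1,|x|\}$ for real $x$, Lemma \ref{lem-close} applies with $F=H_1$.
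\end{proof}

With only one snapshot, the multipliers cannot be eliminated in this way. Instead, we show that their quotient is a rational function.

\begin{proof}[Proof of Theorem $\ref{thm-dist}$]
We have $\phi_j(p)=\int p^\alpha\rd\mu_j(\alpha)$. Set
\[
\Phi_j(s):=\int e^{\alpha s}\rd\mu_j(\alpha),\qquad\beta_j:=\sup\operatorname{supp}\mu_j\in(0,1].
\]
We write $W_j(z)$ for $W_j(z,T)$, and drop the index $j$ in the first two steps.

{\bf Step 1 } We continue $q$ to complex $z$. As $x\to+\infty$, the probability measures $e^{\alpha x}\rd\mu(\alpha)/\Phi(x)$ concentrate at $\beta$. Hence, uniformly for $|y|\le4\pi/\beta$,
\[
\frac{\Phi(x+iy)}{\Phi(x)}\to e^{i\beta y},\qquad\frac{\Phi'(x+iy)}{\Phi(x+iy)}\to\beta.
\]
Thus for large $x_0$, the function $\Lambda:=\log\Phi$ is holomorphic in the half-strip $\Pi:=\{x+iy\mid x>x_0,\ |y|<4\pi/\beta\}$ and satisfies $\rRe\Lambda'>0$ there, and
\begin{equation}\label{eq-Lambda}
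\Lambda(x+iy)=\log\Phi(x)+i\beta y+o(1),\qquad\Lambda'(x+iy)=\beta+o(1)\qquad\text{as }x\to+\infty.
\end{equation}
Since $\Pi$ is convex, $\Lambda$ is injective. Let $r$ be large and $|\vartheta|\le2\pi$, and put $s_*:=\log q(r)+i\vartheta/\beta$. By \eqref{eq-Lambda} and Rouch\'e's theorem in the disc $|s-s_*|<1$, the equation $\Lambda(s)=\log r+i\vartheta$ has a root $s=s_*+o(1)$. Consequently, $q(z)=\exp\Lambda^{-1}(\log z)$ extends holomorphically to the part
\[
X:=\{|z|>R,\ |\arg z|<2\pi\}
\]
of the Riemann surface of the logarithm, where $R$ is large, and
\begin{equation}\label{eq-qc}
q(z)=q(|z|)e^{i(\arg z)/\beta}(1+o(1)),\qquad w(z)=\frac{zq'(z)}{q(z)}\to\frac1\beta\qquad\text{as }|z|\to\infty\text{ in }X.
\end{equation}
The second relation and the bound $\phi(p)\le Cp^\beta$ for $p\ge1$ give
\begin{equation}\label{eq-qr}
\varepsilon r^{1/\beta}\le q(r)=r^{1/\beta+o(1)}\qquad\text{as }r\to+\infty.
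\end{equation}

{\bf Step 2 } We claim that for large $R$,
\begin{equation}\label{eq-sector}
E(z,T)-W(z)\quad\text{is bounded in }S(5\beta\pi/8,R).
\end{equation}
By \eqref{eq-Lambda}, we can fix $R_2>\max\{1,e^{x_0}\}$ such that $|\arg\phi(p)|\ge11\beta\pi/16$ on the rays of $\gamma_{R_2}$. For large $R$ and $z\in S(5\beta\pi/8,R)$, we then have $|\phi(p)-z|\ge1$ on $\gamma_{R_2}$, and $q(z)\in S_{R_2}$ by \eqref{eq-qc}. By \eqref{eq-phi2}, $\Lambda(\log p)$ is the principal logarithm of $\phi(p)$ in $S_{R_2}$. Hence $\phi$ is injective there, and $q(z)$ is the only pole of the integrand of \eqref{eq-E} in $S_{R_2}$. Moving the contour to $\gamma_{R_2}$ proves \eqref{eq-sector}.

{\bf Step 3 } Choose $\psi$ with $H_1\not\equiv0$. We show that $H_2\not\equiv0$, $\beta_1=\beta_2$ and
\begin{equation}\label{eq-exact}
H_1W_1=H_2W_2.
\end{equation}
Relation \eqref{eq-HW} holds at the given time $T$. If $\beta_1<\beta_2$, then $q_2=o(q_1)$ by \eqref{eq-qr}. In this case, and also if $H_2\equiv0$, it follows from \eqref{eq-HW} and \eqref{eq-q} that $H_1(z)=O(e^{-z})$ as $z\to+\infty$. This contradicts Lemma \ref{lem-PL}. Thus $H_2\not\equiv0$ and $\beta_1\ge\beta_2$, and by symmetry $\beta_1=\beta_2=:\beta$.

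By Lemma \ref{lem-local} and \eqref{eq-sector}, the holomorphic function $H_1W_1-H_2W_2$ is bounded in $S(\theta,R)$ with $\theta:=5\beta\pi/8$. On the ray $\arg z=9\beta\pi/16$ we have $\arg q_j(z)\to9\pi/16>\pi/2$. Hence by \eqref{eq-qc} and \eqref{eq-qr}, both $W_j$ are $O(\exp(-\varepsilon|z|^{1/\beta}))$ on this ray. Since $1/\beta>4/(5\beta)=\pi/(2\theta)$, Lemma \ref{lem-PL} yields \eqref{eq-exact} in $S(\theta,R)$.

{\bf Step 4 } The quotient $Z:=H_2/H_1$ is meromorphic in $\C$. By \eqref{eq-exact} and analytic continuation,
\begin{equation}\label{eq-Z}
Z(z)=\frac{w_1(z)}{w_2(z)}\,e^{T(q_1(z)-q_2(z))}\qquad\text{in }X.
\end{equation}
The right-hand side has neither zeros nor poles. Hence $Z=Z_0e^Q$, where $Z_0$ is rational and $Q$ is entire. By \eqref{eq-qc}, \eqref{eq-qr} and \eqref{eq-Z}, we have $\rRe Q(z)=O(|z|^{2/\beta})$, so $Q$ is a polynomial. Suppose that $Q$ is not constant. Then there is a ray in $|\arg z|<3\pi/4$ on which $|\rRe Q(z)|\ge\varepsilon|z|$ for large $|z|$. Since $H_2=Z_0e^QH_1$ and both $H_j$ are bounded, one of them decays exponentially on this ray. This again contradicts Lemma \ref{lem-PL}. Therefore $Z$ is rational, and \eqref{eq-Z} gives
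\[
q_1(z)-q_2(z)=O(\log z)\qquad\text{as }z\to+\infty.
\]

{\bf Step 5 } By \eqref{eq-diff} and \eqref{eq-q}, we now have $\phi_1(p)-\phi_2(p)=O(\log p)$. In other words, $\Phi_1(s)-\Phi_2(s)=O(s)$ as $s\to+\infty$. The function $\Phi_1-\Phi_2$ is entire of exponential type and bounded for $\rRe s\le0$. Applying the Phragm\'en--Lindel\"of principle to $(\Phi_1-\Phi_2)/(s+1)$ in the first and fourth quadrants, we obtain $\Phi_1-\Phi_2=O(1+|s|)$ in $\C$. Hence $\Phi_1-\Phi_2$ is affine. It tends to $0$ as $s\to-\infty$, and so it vanishes identically. On the imaginary axis, this says that $\mu_1$ and $\mu_2$ have the same Fourier transform.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro}$]
We already know that $k_1=k_2$. Let $T$ be an observation time and $\psi\in C_0^\infty(\omega)$ be arbitrary. By Lemma \ref{lem-local}, $(H_1-H_2)E_1(\,\cdot\,,T)$ is bounded on $\overline{S_{2R_0}}$. By Lemma \ref{lem-principal} and \eqref{eq-q}, $E_1(z,T)\ge e^z$ for large $z>0$. Hence $H_1=H_2$ by Lemma \ref{lem-PL}. Since $\psi$ is arbitrary,
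\[
(L_1+z)^{-1}a_1=(L_2+z)^{-1}a_2\quad\text{in }\omega,\qquad z\in S_{2R_0}.
\]
The first assertion follows from \eqref{eq-lap}, and the second from Lemma \ref{lem-ucp} with $h=a_1-a_2$.
\end{proof}

\section{Concluding Remarks}\label{sec-rem}

The proofs show that a snapshot at any positive time retains the behavior of the symbol $\phi(p)$ for large $p$, which is the information that \cite{LY22} extracts from the solution near $t=0$. For a known initial value, or with two snapshots, we recover $\phi$ up to an exponentially small error, and this identifies any kernel in $\K$. With one local snapshot and an unknown initial value, the error is logarithmic for the kernels \eqref{eq-dist}, which is still enough to identify $\mu$.

Our results concern uniqueness only. They rest on analytic continuation from the spectrum to the opposite half-axis, so we expect the problem to be severely ill-posed in $\K$. Conditional stability remains open, as does the accuracy attainable for a bounded number of orders.

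Two properties of the symbol were essential. The condition $\phi(p)=o(p)$ makes the function $g$ in Lemma \ref{lem-key} entire, and it excludes equations which also contain the term $\partial_tu$. Complete monotonicity provides the continuation of $\phi$ beyond the right half-plane. For kernels that are not analytic, a snapshot at time $T$ can determine $k$ at most on $(0,T)$, and it would be interesting to know whether it does so, for instance for convex kernels.

\end{document}
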